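# Elliptic pencils of minimal degree on K3 surfaces of arbitrary even genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N(g)$ be the maximal number of elliptic pencils of degree $g/2+1$ on a Brill–Noether general K3 surface of even genus $g$. Hoff and Knutsen determined $N(g)$ for $g\le 8$ and asked about higher genus. We prove that $N(10)=22$, that $N(g)\le 2^{18}$ for all $g$, and that $N(g)=2^{17}$ for all even $g\ge 2\cdot 10^6$. Without Brill–Noether generality, the sharp bound for the number of elliptic pencils computing the gonality of a curve is $2^{18}$. We also prove the unirationality of the two moduli spaces in genus $8$ that Hoff and Knutsen left open.

## 1. Introduction

We work over $\mathbb C$. Let $(S,L)$ be a polarized K3 surface of genus $g$, so $L$ is ample and $L^2=2g-2$. The *degree* of a class $D$ is $D\cdot L$. Following Mukai, $(S,L)$ is *Brill–Noether general* if $h^0(M_1)h^0(M_2)\le g$ whenever $L=M_1+M_2$ with $M_1,M_2$ effective and nonzero.

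For even $g\ge4$, an elliptic pencil on such a surface has degree at least $g/2+1$. Let $N(g)$ be the maximal number of elliptic pencils of exactly this degree.

**Known results.** Hoff and Knutsen [HK] proved
$$N(4)=2,\qquad N(6)=5,\qquad N(8)=9.$$
In their final remark they ask what happens in higher even genus, where their methods do not apply. I know of no determination of $N(g)$ for any $g\ge10$. By Shatova [Sh], all smooth curves in $|L|$ on a Brill–Noether general surface are Brill–Noether general, so the pencils in question compute their gonality. K3 surfaces with two pencils computing the gonality were used by Kemeny [K].

In genus $8$, let $\mathfrak N_i$ be the lattice with basis $L,E_1,\dots,E_i$ and
$$L^2=14,\qquad L\cdot E_j=5,\qquad E_j^2=0,\qquad E_j\cdot E_l=2\quad(j\ne l).$$
The moduli space $\mathcal F^{\mathfrak N_i}$ of $\mathfrak N_i$-polarized K3 surfaces is unirational for $i\le6$ and $i=9$ by [HK, §6.2], the case $i=0$ being due to Mukai. The cases $i=7,8$ are stated there as open.

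**New results.**

**Theorem A.** *Let $g\ge4$ be even.*

1. *$N(g)\le 2^{18}$ for all $g$, and $N(g)\le2^{17}$ for $g\ge5776$.*
2. *$N(g)=2^{17}=131072$ for all $g\ge2\cdot10^6$.*
3. *$N(10)=22$.*

**Theorem B.** *Let $C$ be a smooth curve of genus at least $3$ and gonality $k$ on any K3 surface $S$. Then $S$ has at most $2^{18}$ elliptic pencils $|E|$ with $E\cdot C=k$. This bound is attained.*

**Theorem C.** *The spaces $\mathcal F^{\mathfrak N_7}$ and $\mathcal F^{\mathfrak N_8}$ are unirational. Hence $\mathcal F^{\mathfrak N_i}$ is unirational for all $0\le i\le9$.*

The exact value of $N(g)$ for $12\le g<2\cdot10^6$ is not determined here.

The starting point is that the pencils of minimal degree are the vertices of a lattice Delaunay polytope. A classical parity argument bounds the number of vertices of such a polytope in dimension $n$ by $2^n$ (see [DL]). In Section 3 we improve this to $2^{n-1}$ for even lattices whose form has rank at least $14$ modulo $2$. The extremal examples are weighted versions of the half-cube, a Delaunay polytope of the root lattice $D_n$.

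## 2. Preliminaries

We use the following standard facts [SD], [H].

- A class $D$ of positive degree has $h^0(D)\ge\chi(D)=D^2/2+2$, with equality if $D$ is nef and $D^2>0$.
- A nonzero nef class of square $0$ is $mE$ for an elliptic pencil $|E|$, and $h^0(mE)=m+1$.
- An ample class $L$ is orthogonal to no *root*, that is, to no class of square $-2$. It is base point free unless $E\cdot L=1$ for some elliptic pencil.

If $L$ is base point free, each part of a decomposition $L=M_1+M_2$ into nonzero effective classes has $h^0\le g$. So Brill–Noether generality need only be checked when both parts move.

**Lemma 2.1.** *Let $L$ be ample and $k>0$. Suppose no class $D$ has $D^2\ge0$ and $0<D\cdot L<k$. Then every class $E$ of square $0$ and degree $k$ defines an elliptic pencil.*

*Proof.* The class $E$ is effective and primitive. If $E\cdot\Gamma<0$ for a $(-2)$-curve $\Gamma$, then the reflection $E+(E\cdot\Gamma)\Gamma$ has square $0$ and degree in $(0,k)$. So $E$ is nef. ∎

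**Lemma 2.2.** *Let $(S,L)$ be Brill–Noether general of even genus $g\ge4$, and put $k=g/2+1$.*

1. *If $D^2\ge0$ and $0<D\cdot L\le k$, then $D^2=0$ and $D\cdot L=k$, and $D$ defines an elliptic pencil.*
2. *If $g\ge6$ and $E\neq E'$ are two such classes, then $m=E\cdot E'$ satisfies $m\ge2$ and $(m+2)(m-1)\le g$. In particular $m\le\sqrt g$.*

*Proof.* (1) We have $\chi(L-D)=g+1-D\cdot L+D^2/2$. If $D\cdot L<k$ or $D^2>0$, this is at least $g/2+1$, so $\chi(D)\chi(L-D)>g$, a contradiction. Now apply Lemma 2.1.

(2) The Hodge index theorem gives $m\geq1$. If $m=1$, then $E-E'$ is a root orthogonal to $L$. Finally, $E+E'$ and $L-E-E'$ have positive degrees and Euler characteristics $m+2$ and $m-1$. ∎

For a lattice $P$, let $\ell_p(P)$ be the corank of its Gram matrix modulo $p$. We use the following special case of Nikulin's theorem [N, Thm. 1.12.2].

**Embedding criterion.** *Let $P$ be an even lattice of signature $(1,\rho-1)$, with $\rho\le20$. Suppose that $\ell_p(P)<22-\rho$ for all odd primes $p$, and that one of the following holds:*

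- *(a) $\ell_2(P)<22-\rho$;*
- *(b) $\ell_2(P)=22-\rho$, and $P\otimes\mathbb Z_2$ has an orthogonal summand $\langle2\rangle$;*
- *(c) $P\otimes\mathbb Z_2$ has a unimodular sublattice of rank $2\rho-22$ and determinant $\equiv\pm1\pmod 8$.*

*Then $P$ embeds primitively in the K3 lattice.*

In cases (a) and (b), Nikulin's condition at $2$ is vacuous. In case (c), the orthogonal complement $R$ of the unimodular sublattice has rank $22-\rho$, and $\det P=\pm\det R$ modulo squares of units. This is his condition.

By surjectivity of the period map, such a $P$ is the Picard lattice of a K3 surface. If $L\in P$ has positive square and is orthogonal to no root, we may take $L$ to be ample, after applying reflections and a sign.

## 3. Zeros of nonnegative quadratic functions

**Theorem 3.1.** *Let $K$ be a positive definite even lattice of rank $n$ whose bilinear form has rank at least $14$ on $\bar K=K/2K$. Let $f(x)=\frac12|x|^2+\ell(x)$, with $\ell\in\operatorname{Hom}(K,\mathbb Z)$, be nonnegative on $K$. Then $X=\{x\in K:f(x)=0\}$ has at most $2^{n-1}$ elements.*

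We first recall some classical facts, going back to Voronoi, which do not need the hypothesis modulo $2$. We repeatedly use
$$f(x+u+v)=f(x+u)+f(x+v)-f(x)+\langle u,v\rangle.\tag{1}$$

Call $u\in K$ *short* if $\langle z,u-z\rangle\le0$ for all $z\in K$. Equivalently, $u$ has minimal length in $u+2K$. For $x,y\in X$ we have
$$0\le f(x+z)+f(y-z)=-\langle z,y-x-z\rangle,$$
so $y-x$ is short. In particular $X$ maps injectively to $\bar K$, and $|X|\le2^n$. Write $\bar X$ for its image.

Let $\mathcal V$ be the set of nonzero $v\in K$ with $\langle z,v-z\rangle<0$ for all $z\ne0,v$. For $v\in \mathcal V$, the only short vectors in $v+2K$ are $\pm v$. Hence $\mathcal V$ is finite, and:

$(*)$ *If $x\in X$, $v\in\mathcal V$ and $\bar x+\bar v\in\bar X$, then $x+v\in X$ or $x-v\in X$.*

A nonzero vector outside $\mathcal V$ is a sum of two strictly shorter vectors. So $\mathcal V$ generates $K$.

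**Lemma 3.2.** *Every nonzero short vector $u$ is a sum of pairwise orthogonal elements of $\mathcal V$.*

*Proof.* Write $u=\sum u_i$ with as many nonzero pairwise orthogonal terms as possible. Suppose $u_1\notin\mathcal V$. Then $u_1=z+z'$ with $z,z'\neq0$ and $\langle z,z'\rangle\ge0$. We have
$$\langle z,u-z\rangle+\langle z',u-z'\rangle=2\langle z,z'\rangle .$$
Since $u$ is short, all three terms vanish. For $j\ne1$, testing shortness on $z+u_j$ gives $\langle z,u_j\rangle\ge0$. Likewise $\langle z',u_j\rangle\ge0$. These two numbers sum to zero, so both vanish. Replacing $u_1$ by $z,z'$ contradicts maximality. ∎

*Proof of Theorem 3.1.* Suppose $|X|>2^{n-1}$. We show that $\mathcal V$ then behaves like a root system of type $A$, and that this forces $X$ to be small. The function $f$ modulo $2$ descends to $\bar K$. Let $Q\supset\bar X$ be its zero set.

**Step 1.** *Let $W\subset\bar K$ be a subspace of dimension $t\le3$ on which the bilinear form vanishes, and let $w\in K$. Then some coset $C$ of $W$ satisfies $C\subset\bar X$ and $(C+\bar w)\cap Q\subset\bar X$.*

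Put $G=\sum_{x\in\bar K}(-1)^{f(x)}=2|Q|-2^n>0$. In
$$G^2=\sum_c\sum_x(-1)^{f(x+c)-f(x)}$$
the inner sum vanishes unless $c$ lies in the radical of $\bar K$. So $G^2\le2^{2n-14}$. Therefore $|Q|\le2^{n-1}+2^{n-8}$ and
$$|Q\setminus\bar X|<2^{n-8}.$$

On each coset of $W$, the function $f\bmod2$ is affine. Let $Y$ be the union of the cosets on which it is constant. The other cosets contribute $0$ to $G$. Hence $Y$ is nonempty, and more than half of $Y$ lies in $Q$. As $Y$ is defined by $t$ affine equations, $|Y|\ge2^{n-t}$.

Thus more than $2^{n-2t-1}\ge2^{n-7}$ cosets of $W$ lie in $Q$. Each point of $Q\setminus\bar X$ disqualifies at most two of them, so one remains.

**Step 2.** *If $u,v\in\mathcal V$, $u\ne\pm v$, and $\langle u,v\rangle$ is even, then $\langle u,v\rangle=0$.*

Apply Step 1 to the span of $\bar u,\bar v$. By $(*)$, after changing signs of $u$ and $v$, we get points $x,\ x+u,\ x+v,\ y$ of $X$ with $y=x+u\pm v$ and $y=x+v\pm u$. This forces $y=x+u+v$. Now (1) gives the claim.

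**Step 3.** *No $w\in\mathcal V$ has odd product with each of three pairwise orthogonal vectors $v_1,v_2,v_3\in\mathcal V$.*

Suppose otherwise, and apply Step 1 to the span of the $\bar v_i$ and to $w$. Since $\langle v_1,w\rangle$ is odd, we can choose $x\in X$ with $\bar x\in C$ and $f(x+w)$ even. By $(*)$, after changing signs, all $x+v_i$ and $x+w$ lie in $X$. Then $c_i=\langle v_i,w\rangle=f(x+v_i+w)$ is odd and nonnegative, hence positive.

By orthogonality, $y=x+v_1+v_2$ and $y+v_3$ lie in $X$. The number $f(y+w)=c_1+c_2$ is even and positive. So $\bar y+\bar w\in\bar X$, and $(*)$ gives $y-w\in X$. Now (1) yields $f(y+v_3-w)=-c_3<0$, a contradiction.

**Step 4.** *If $v,w\in\mathcal V$ and $\langle v,w\rangle$ is odd and negative, then $v+w\in\mathcal V$.*

Apply Step 1 to the span of $\bar v$ and to $w$. As in Step 3, we find $x$ and signs with $x\pm v,\ x\pm w\in X$. Hence one of $v+w$, $v-w$ is short. They are congruent modulo $2K$ and the first is shorter, so $v+w$ is short.

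Write $v+w=u_1+\dots+u_s$ as in Lemma 3.2. The sum $\langle v,u_i\rangle+\langle w,u_i\rangle=|u_i|^2$ is even and positive. If both terms were even, Step 2 would give $u_i\in\{\pm v,\pm w\}$, and one term would be the odd number $\pm\langle v,w\rangle$. So every $\langle v,u_i\rangle$ is odd.

Step 3 gives $s\le2$. Since $\langle v,v+w\rangle$ is odd, $s$ is odd. Thus $s=1$.

**Step 5. A basis of $K$.** Choose a real linear form vanishing at no element of $\mathcal V$, and use it to define positivity. Let $\Delta$ be the set of positive elements of $\mathcal V$ that are not sums of two positive elements of $\mathcal V$. It generates $K$.

Distinct $\alpha,\beta\in\Delta$ have $\langle\alpha,\beta\rangle\le0$. Otherwise $\alpha-\beta\in\mathcal V$ by Steps 2 and 4, and one of $\alpha,\beta$ decomposes. Vectors in an open half-space with pairwise nonpositive products are linearly independent. So $\Delta$ is a basis.

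Join two elements of $\Delta$ if their product is nonzero, hence odd and negative. By Step 4, the sum of the vertices of an induced path lies in $\mathcal V$.

If $\alpha_1,\dots,\alpha_m$ were an induced cycle, then $\alpha_1+\dots+\alpha_{m-1}\in\mathcal V$ would have nonzero even product with $\alpha_m$, contradicting Step 2. So the graph is a forest. By Step 3 it is a disjoint union of paths.

Accordingly $K$ is an orthogonal sum of lattices $K_j$ of ranks $m_j$. Since $f$ is the sum of its nonnegative restrictions to the $K_j$, we have $X=\prod_j(X\cap K_j)$.

**Step 6. Counting.** Consider one component $\alpha_1,\dots,\alpha_m$ with $m\ge2$. Put $c_i=-\langle\alpha_i,\alpha_{i+1}\rangle>0$ for $1\le i<m$, and
$$c_0=|\alpha_1|^2-c_1,\qquad c_m=|\alpha_m|^2-c_{m-1}.$$
Testing $\alpha_2\in\mathcal V$ on $z=-\alpha_1$ gives $c_0>0$. Similarly $c_m>0$. For $1<i<m$, Step 2 applied to $\alpha_i$ and $\alpha_{i-1}+\alpha_i+\alpha_{i+1}$ gives $|\alpha_i|^2=c_{i-1}+c_i$. Hence
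$$K_j\cong\Big\{y\in\mathbb Z^{m+1}:\sum y_i=0\Big\},\qquad |y|^2=\sum_{i=0}^m c_iy_i^2 .$$
This also holds for $m=1$, with $c_0=c_1=|\alpha_1|^2/2$.

A short vector has all coordinates in $\{0,\pm1\}$. Indeed, if $y_i\ge2$, choose $l$ with $y_l\le-1$. Replacing $(y_i,y_l)$ by $(y_i-2,y_l+2)$ shortens $y$ within its class. The case $y_i\le -2$ is symmetric.

So $X\cap K_j$ lies in a translate of $\{0,1\}^{m+1}$ and has constant coordinate sum. Therefore
$$\frac{|X|}{2^n}\le\prod_j\delta(m_j),\qquad \delta(m)=2^{-m}\binom{m+1}{\lfloor (m+1)/2\rfloor}.$$
The function $\delta$ is nonincreasing, with $\delta(1)=1$, $\delta(2)=3/4$ and $\delta(8)=126/256$. The product exceeds $1/2$, so all $m_j\le7$ and at most two $m_j$ exceed $1$.

The form on $K_j/2K_j$ is alternating, so it has even rank. The rank on $\bar K$ is thus at most $6+6=12$. This contradicts the hypothesis. ∎

## 4. The upper bounds

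**Proposition 4.1.** *Let $S$ be a K3 surface, let $L\in\operatorname{Pic}S$ have $L^2>0$, and let $k>0$. Suppose no class of positive square has degree $k$. Let $\mathcal X$ be the set of classes of square $0$ and degree $k$. Then $|\mathcal X|\le2^{18}$. If the affine span of $\mathcal X$ has dimension at most $18$, then $|\mathcal X|\le2^{17}$.*

*Proof.* Fix $E_0\in\mathcal X$. Let $K\subset L^\perp$ be the saturation in $\operatorname{Pic}S$ of the span of $\mathcal X-E_0$, with the negative of the intersection form. It is positive definite, of rank $n\le19$. The function
$$f(x)=-\tfrac12(E_0+x)^2=\tfrac12|x|^2-E_0\cdot x$$
is nonnegative on $K$, with zero set $\mathcal X-E_0$. Thus $|\mathcal X|\le2^n$, which suffices if $n\le17$.

The space $K/2K$ embeds in the nondegenerate $22$-dimensional space $H^2(S,\mathbb F_2)$. So its radical has dimension at most $22-n$. For $n\ge18$ its form has rank at least $2n-22\ge14$, and Theorem 3.1 gives $|\mathcal X|\le2^{n-1}$. ∎

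*Proof of the bound in Theorem B.* Take $L=[C]$, and note that $k<L^2$. Suppose $D^2>0$ and $D\cdot L=k$. Then $h^0(D)\ge3$ and $h^0(D-L)=0$. So $C$ has a $g^2_k$, hence a $g^1_{k-1}$, which is impossible. Proposition 4.1 applies. ∎

*Proof of Theorem A(1).* Put $k=g/2+1$. By Lemma 2.2, Proposition 4.1 applies. It remains to show that $n=19$ forces $g<5776$. We may assume $g\ge 6$.

If $n=19$, then $K$ spans the orthogonal complement of $L$ in $\operatorname{Pic}S\otimes\mathbb R$. So $c=(k/L^2)L-E_0$ lies in $K\otimes\mathbb R$. For every $x\in K$,
$$|x-c|^2=\frac{k^2}{L^2}-(E_0+x)^2\ge\frac{k^2}{2g-2}>\frac g8 .$$

Choose $19$ independent vectors $v_i=E_i-E_0$ with $E_i\in\mathcal X$. Lemma 2.2 gives $|v_i|^2\le2\sqrt g$. Rounding Gram–Schmidt coordinates successively produces an integral combination $x$ of the $v_i$ with
$$|x-c|^2\le\tfrac14\sum|v_i|^2\le\tfrac{19}2\sqrt g .$$
Hence $\sqrt g<76$, that is, $g<5776$. ∎

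## 5. Surfaces attaining the bounds

### 5.1. Weighted half-cubes

Let $a_1,\dots,a_n\ge5$ be odd integers with sum $A$. Take an orthogonal basis $h,e_1,\dots,e_n$ of a rational quadratic space, with $h^2=A$ and $e_i^2=-a_i$. Put
$$K=\Big\{\sum x_ie_i: x_i\in\mathbb Z,\ \sum x_i\text{ even}\Big\},\qquad E=\tfrac12\Big(h+\sum e_i\Big),$$
and let $H(a_1,\dots,a_n)=\mathbb ZE+K$. This is an even lattice with $|\det|=A\prod a_i$, and $K$ has no roots.

For $x\in K$ we have
$$(tE+x)^2\le t^2A/4.\tag{2}$$
An element of $E+K$ has the form $\frac12h+\sum y_ie_i$ with $y_i\in\frac12+\mathbb Z$. Its square is $\sum a_i(\frac14-y_i^2)$. Hence:
$$\text{all elements of }E+K\text{ have square}\le0,\text{ and exactly }2^{n-1}\text{ have square }0.\tag{3}$$

From now on, $a_1,\dots,a_{18}$ are the primes
$$5,\ 11,\ 13,\ 17,\ 23,\ 41,\ 43,\ 61,\ 67,\ 71,\ 73,\ 79,\ 89,\ 97,\ 101,\ 107,\ 179,\ 1667 .$$
Their sum is $2744=14^3$, and their product is $\equiv-1\pmod8$. Each is congruent to $\pm5$, $\pm11$ or $\pm13$ modulo $28$. So $7$ is a quadratic nonresidue modulo each of them.

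### 5.2. Proof of Theorem A(2)

Let $g\ge2\cdot10^6$ be even. Put $k=g/2+1$, $n=18$ and $A=2744$. Adjoin a new basis vector $L$ with
$$L^2=2g-2=4k-6,\qquad L\cdot h=2k,\qquad L\cdot e_i=0 .$$
Let $P=\mathbb ZL+\mathbb ZE+K$. It is an even lattice of rank $20$, and $L\cdot E=k$. The Gram matrix $B$ of $L,h$ has
$$\det B=A(A-6)-(2k-A)^2=7\cdot1036^2-(2k-A)^2<0 .$$
So $P$ has signature $(1,19)$.

**The surface exists.** For odd $p$, the vectors $L,h,e_1,\dots,e_{18}$ form a basis of $P\otimes\mathbb Z_p$.

- If $p=a_i$, then $p\nmid\det B$, because $7$ is a nonresidue and $p\nmid1036=4\cdot7\cdot37$. So $\ell_p(P)=1$.
- For any other odd $p$, we have $B\not\equiv0\pmod p$. Indeed, a common odd prime factor of $2k$ and $4k-6$ must be $3$, and $3\nmid A$. So $\ell_p(P)\le1$.

Moreover $P$ contains a copy of $H(a_1,\dots,a_{17})$, generated by $E$ and the vectors of $K$ with $x_{18}=0$. It has rank $18$. Since $8\mid A$, its determinant is
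$$\pm(A-a_{18})a_1\cdots a_{17}\equiv\pm1\pmod8 .$$
By case (c) of the embedding criterion, $P=\operatorname{Pic}S$ for a K3 surface $S$.

**Classes of small degree.** Write $D=sL+tE+x$ with $x\in K$. Its degree is $d=s(4k-6)+tk$. Projecting to the plane spanned by $L$ and $h$ gives
$$L^2D^2\le d^2-t^2\big(k^2-AL^2/4\big)\le d^2-0.99\,t^2k^2 .$$
Suppose $D^2\ge-2$ and $0\le d<4k$. Then $0.99\,t^2k^2\le d^2+8k$. So $|t|\le4$; also $|t|\le1$ if $d\le k$, and $t=0$ if $d\le6$. This has three consequences.

- If $d=0$, then $D\in K$. So no root is orthogonal to $L$, and we take $L$ ample.
- If $0<d\le k$, then $s=0$ and $t=1$. By (3) and Lemma 2.1, $S$ has exactly $2^{17}$ elliptic pencils of degree $k$ and none of smaller degree. In particular $L$ is base point free.
- Always $s\ge0$. Otherwise $tk\ge d+4k-6$, which forces $t=4$ and $d\le6$, a contradiction.

**Brill–Noether generality.** Let $L=M_1+M_2$, where the $M_i$ are effective with nonzero moving parts $M_i'$. Every irreducible component of $M_1$ or $M_2$ has $s\ge0$. So we may assume $s(M_1)=s(M_1')=0$ and $s(M_2')\in\{0,1\}$.

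By (2) and (3), a nef class with $s=0$ has $h^0=2$ if $t=1$, and $h^0\le A/2+2=1374$ if $t=2$.

If $s(M_2')=0$, comparing degrees gives $t(M_1')+t(M_2')\le3$. Hence $h^0(M_1)h^0(M_2)\le2\cdot1374<g$.

If $s(M_2')=1$, then $M_2'$ is primitive and nef. Write $M_2'=L-R$. Then $s(R)=0$, and $\tau=t(R)$ satisfies $1\le t(M_1')\le\tau\le3$. We have
$$h^0(M_2)=\chi(M_2')=(2-\tau)k-1+R^2/2 .$$

- For $\tau=3$ this is negative by (2), which is impossible.
- For $\tau=2$ it is at most $1371$. So $h^0(M_1)h^0(M_2)\le1374\cdot1371<2\cdot10^6\le g$.
- For $\tau=1$ it is at most $k-1$ by (3). So $h^0(M_1)h^0(M_2)\le2(k-1)=g$.

Thus $(S,L)$ is Brill–Noether general, and $N(g)\ge2^{17}$. Part (1) gives equality. ∎

### 5.3. Sharpness in Theorem B

Take $n=19$ and $a_{19}=9$, so that $A=2753$ is prime. The numbers $A,a_1,\dots,a_{19}$ are odd and pairwise coprime. So $P=H(a_1,\dots,a_{19})$ has $\ell_2(P)=0$ and $\ell_p(P)\le1$ for odd $p$. It is therefore the Picard lattice of a K3 surface.

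Put $L=2h\in P$ and $k=A$. Then $L^2=4k$, and $tE+x$ has degree $tk$. Since $L^\perp=K$ has no roots, we take $L$ ample, and it is base point free. By (3) and Lemma 2.1, there are $2^{18}$ elliptic pencils of degree $k$.

It remains to show that a smooth $C\in|L|$ has gonality $k$. Suppose its gonality is $d<k$. The Lazarsfeld–Mukai bundle $F$ of a $g^1_d$ has rank $2$, $c_1=L$ and $c_2=d$. It is globally generated off a finite set, and $h^0(F^\vee)=0$ [L].

Since $L^2>4d$, Bogomolov's instability theorem gives
$$0\to\mathcal O(L-M)\to F\to\mathcal I_Z(M)\to0,$$
with $Z$ finite, $M\cdot L<L^2/2=2k$ and $M\cdot(L-M)\le d$. The stated properties of $F$ make $M$ nef and nonzero. Hence $M\cdot L=k$, and $M^2\le0$ by (3). This gives $d\ge k$, a contradiction. ∎

## 6. Genus 10

We prove Theorem A(3). Here $L^2=18$ and $k=6$.

### 6.1. At most 22 pencils

The use of a ternary code below is in the spirit of Barth's work on cusps [B].

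By Lemma 2.2, distinct pencils of degree $6$ have intersection number $2$ or $3$. If $E\cdot E'=3$, then $E''=L-E-E'$ is a third such pencil, and it meets both in $3$. Call $\{E,E',E''\}$ a *triangle*. Any other pencil $F$ of degree $6$ has $F\cdot(E+E'+E'')=6$, so it meets each of the three in $2$.

Thus the pencils are partitioned into $a$ singletons and $b$ triangles, and members of different blocks meet in $2$. Suppose $a+3b\ge23$. If $b>8$, keep only eight triangles. So we may assume $b\le8$.

Choose $E_i,E_i'$ in the $i$-th triangle and put $\delta_i=E_i-E_i'$. The $\delta_i$ are pairwise orthogonal, of square $-6$ and degree $0$. The space $H^2(S,\mathbb F_3)$ is nondegenerate, of dimension $22$ and determinant $-1$. Let $I$ be the span of $L,\delta_1,\dots,\delta_b$ in it. This subspace is totally isotropic and orthogonal to all our pencils.

**The dimension of $I$.** Consider a relation $cL+\sum c_i\delta_i=3D$ with $c,c_i\in\{0,\pm1\}$ not all zero. Then $D\in\operatorname{Pic}S$. We may assume $c\in\{0,1\}$. If $w$ of the $c_i$ are nonzero, then $D^2=2c^2-2w/3$, so $3\mid w$. The following cases are impossible.

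- If $w=0$, then $D$ has square $2$ and degree $6$, contradicting Lemma 2.2.
- If $w=3$ and $c=0$, then $D$ is a root orthogonal to $L$.
- If $w=3$ and $c=1$, then $D$ has square $0$ and degree $6$. But $D\cdot E_i=2-c_i$ and $D\cdot E_i'=2+c_i$, so $D$ meets one of the pencils in $1$, contradicting Lemma 2.2.

So the relations form a ternary code of length $b\le8$ in which every nonzero word has weight $6$. If its dimension is $r$, summing the weights gives $6(3^r-1)\le2b\cdot3^{r-1}$. Hence $r=0$ for $b\le5$, $r\le1$ for $b\le7$, and $r\le2$ for $b=8$. We have $\dim I=b+1-r$.

**The contradiction.** Choose one pencil from each of $u$ different blocks. Their Gram determinant is $2^u(-1)^{u-1}(u-1)$. If $u\not\equiv1\pmod3$, they span a nondegenerate subspace $W$ of dimension $u$, with $I\subset W^\perp$. Then
$$u+2\dim I\le22.\tag{4}$$
There are $a+b\ge23-2b$ blocks.

- If $b\le5$, choose $u\in\{22-2b,\,23-2b\}$ with $u\not\equiv1 \pmod 3$. Since $\dim I=b+1$, this contradicts (4).
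- If $b=6$ or $7$, take $u=11$ or $9$, respectively. Since $\dim I\ge b$, this contradicts (4).
- If $b=8$, take $u=8$. Then $\det W=-1$, so $W^\perp$ has dimension $14$ and determinant $1$. Since $\dim I\ge7$, the space $W^\perp$ is a sum of seven hyperbolic planes and has determinant $-1$. But $-1$ is not a square in $\mathbb F_3$.

Hence $N(10)\le22$.

### 6.2. A surface with 22 pencils

Let $M=\langle2\rangle\oplus A_2^{\oplus6}\oplus A_1^{\oplus4}$, with negative definite root lattices. Let $\lambda$ generate $\langle2\rangle$. Let $r_i,r_i',r_i''$ be roots with sum zero in the $i$-th copy of $A_2$, and let $q_j$ generate the $j$-th copy of $A_1$. Let $\mathcal R$ be the set of these $22$ roots.

The vector $\gamma=\frac13\sum_i(r_i-r_i')$ lies in $M^\vee$ and has square $-4$. So $M'=M+\mathbb Z\gamma$ is even, with $|\det M'|=2^53^4$.

We pass to a Kneser neighbour of $M'$. Put $\nu=\lambda+\sum r_i''+\sum q_j$. Then
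$$\nu^2=-18,\qquad\nu\cdot\lambda=2,\qquad\nu\cdot r\equiv1\pmod3\quad(r\in\mathcal R).$$
Define
$$P_0=\{x\in M':3\mid\nu\cdot x\},\qquad P=P_0+\mathbb Z\,\nu/3,\qquad L=3\lambda\in P_0 .$$
The lattice $P$ is even, of signature $(1,16)$, with $|\det P|=2^53^4$. So $\ell_3(P)\le4$. Also $P\otimes\mathbb Z_2=M\otimes\mathbb Z_2$, which has $\ell_2=5$ and a summand $\langle2\rangle$. By case (b) of the embedding criterion, $P=\operatorname{Pic}S$ for a K3 surface $S$.

Let $D\in P$ have degree $d$.

*Classes outside $P_0$.* Here $D\in\pm\nu/3+P_0$, so $d\equiv\pm2\pmod6$. The numbers $D\cdot r$, for $r\in\mathcal R$, all lie in $\frac13+\mathbb Z$ or all lie in $-\frac13+\mathbb Z$.

The component of $D$ along $q_j$ has square $-\frac12(D\cdot q_j)^2\le-\frac29$, because $D\cdot q_j\in\mp\frac23+2\mathbb Z$. The three numbers $D\cdot r_i,\ D\cdot r_i',\ D\cdot r_i''$ sum to zero. So the component of $D$ in the $i$-th $A_2\otimes\mathbb Q$ has square
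$$-\tfrac13\big((D\cdot r_i)^2+(D\cdot r_i')^2+(D\cdot r_i'')^2\big)\le-\tfrac13\big(\tfrac19+\tfrac19+\tfrac49\big)=-\tfrac29 .$$
Therefore $D^2\le d^2/18-20/9$. As $D^2$ is even, we get $D^2<0$ for $d=2,4$, $D^2\le0$ for $d=8$, and $D^2\le2$ for $d=10$.

*Classes in $P_0$.* Here $6\mid d$. Since $\lambda,2\lambda\notin P_0$, we have $D^2\le0$ for $d=6$ and $D^2\le6$ for $d=12$. A vector of $M'\setminus M$ orthogonal to $\lambda$ has square at most $-6\cdot\frac23=-4$. So the only roots of $M'$ orthogonal to $\lambda$ are those in $\pm\mathcal R$, and none of them lies in $P_0$.

Thus we may take $L$ ample. It is base point free, since all degrees are even. Every nonzero nef class has degree at least $6$. Nef classes of degrees $6,8,10,12$ have $h^0$ at most $2,2,3,5$, respectively.

The two moving parts of a decomposition of $L$ have total degree at most $18$. So the product of their $h^0$ is at most $10$, and $(S,L)$ is Brill–Noether general.

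Finally, the $22$ classes $\lambda+r$, for $r\in\mathcal R$, lie in $P_0$ and have square $0$ and degree $6$. They are elliptic pencils by Lemma 2.2. Hence $N(10)=22$. ∎

## 7. Genus 8: proof of Theorem C

Let $i\in\{7,8\}$. The space $\mathcal F^{\mathfrak N_i}$ is irreducible, and its general member has $L$ ample and $(S,L)$ Brill–Noether general [HK, §§2, 6.2]. Fix any member $(S,L,E_1,\dots,E_i)$ with these two properties. By Lemma 2.2 the $E_j$ are elliptic pencils.

We use Mukai's model of $S$, in the form given in [HK, §6 and §6.1].

- There is a stable rank $2$ bundle $\mathcal E$ on $S$ with $c_1=L$ and $c_2=5$, and $V=H^0(\mathcal E)$ has dimension $6$.
- The kernel $\Pi$ of $\bigwedge^2V\to H^0(L)$ has dimension $6$. The surface $S$ is the transversal linear section of $G(2,V^*)$ defined by $\Pi$, and $\mathcal E$ is the restriction of the universal rank $2$ quotient of $V$.
- The set $\mathbb P(\Pi)\cap G(2,V)$ is finite.
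- $h^0(\mathcal E(-E_j))=1$ for each $j$.

The map $\mathcal O(E_j)\to\mathcal E$ vanishes nowhere. To see this, let $\mathcal O(D)$ be its saturation. Then $D\cdot L\le7$ by stability, and $D\cdot(L-D)\le c_2=5$. If $D\ne E_j$, then $D\cdot L\ge 6$, so $D^2\ge2$ and $\chi(D)\chi(L-D)\ge9$. This contradicts Brill–Noether generality. Hence $D=E_j$, and there are no isolated zeros because $c_2(\mathcal E(-E_j))=0$.

Let $U_j=H^0(E_j)\subset V$, and let $\omega_j\in\Pi$ generate $\bigwedge^2U_j$. The planes $U_j$ are distinct, since $U_j$ generates the subbundle $\mathcal O(E_j)$.

View $\omega_j$ as a symplectic form on $U_j^*$. A relation $\sum c_j\omega_j=0$ then says exactly that the image of $V^*$ in $\bigoplus U_j^*$ is isotropic for $\bigoplus c_j\omega_j$. We parametrize the surfaces by such isotropic subspaces.

**Lemma 7.1.** *Any five of the $\omega_j$ are linearly independent, and any four of the $U_j$ span $V$.*

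*Proof.* First, if four $\omega_j$ are independent, then their planes span $V$. Otherwise some $0\ne\xi\in V^*$ kills the four planes. The four forms then vanish on $\mathbb P(\xi\wedge V^*)\cong\mathbb P^4\subset G(2,V^*)$. The remaining two equations leave a projective plane inside $S$, which is impossible.

Now take a minimal relation involving $s$ forms, with $3\le s\le5$. Let $U$ be the sum of their planes. Then $U^*$ embeds as an isotropic subspace of a symplectic space of dimension $2s$, so $\dim U\le s$.

For $s=5$ this contradicts the first paragraph. For $s=4$, the forms span a projective plane in $\mathbb P(\bigwedge^2U)$, which meets $G(2,U)$ in at least a curve. For $s=3$, they span a line in $G(2,U)$. Both contradict the finiteness of $\mathbb P(\Pi)\cap G(2,V)$. ∎

**Lemma 7.2.** *Any seven of the $\omega_j$ span $\Pi$. If $i=8$, then after rescaling the $\omega_j$, their relations are generated by*
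$$\sum\omega_j=0,\qquad\sum\lambda_j\omega_j=0.\tag{5}$$
*In this case let $T$ act on $\bigoplus U_j^*\supset V^*$ by $\lambda_j$ on $U_j^*$. Then $V^*$ has a basis $v_1,\dots,v_6$ such that $v_1,\dots,v_5,Tv_1,\dots,Tv_5$ are linearly independent.*

*Proof.* Suppose that $u\in\{7,8\}$ of the forms satisfy two independent relations of the shape (5). Give $\bigoplus_{j=1}^uU_j^*$ the symplectic form $\Omega=\bigoplus\omega_j$, and define $T$ as in the statement.

By Lemma 7.1, $V^*$ embeds in this space. It contains no eigenvector of $T$. Indeed, for each $\lambda\in\mathbb C$ the relation $\sum(\lambda_j-\lambda)\omega_j=0$ has at least six nonzero coefficients. So an eigenvector would vanish on six of the $U_j$, which span $V$.

By (5), both $V^*$ and $TV^*$ lie in $(V^*)^\perp$, which has dimension $2u-6$. Hence $R=\{\xi\in V^*:T\xi\in V^*\}$ satisfies
$$\dim R\ge6-(2u-12)=18-2u .$$
The morphism $\mathbb P(R)\to G(2,V^*)$, $\xi\mapsto\xi\wedge T\xi$, is given by quadrics without common zeros. So it is finite. All $u$ forms vanish on its image, since $\omega_j(\xi,T\xi)=\lambda_j\omega_j(\xi,\xi)=0$.

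Suppose seven forms do not span $\Pi$. By Lemma 7.1 they span a hyperplane of $\Pi$, and each of them occurs in some relation. After rescaling, the preceding discussion applies with $u=7$, so $\dim R\ge4$. The one remaining equation of $S$ pulls back to a quadratic equation on a $\mathbb P^3\subset\mathbb P(R)$. Its zero locus contains a rational surface, which maps finitely onto $S$. This is impossible for a K3 surface, proving the first claim.

Now let $i=8$. There are exactly two independent relations. By the first claim, each form occurs in one of them. Rescaling gives (5), and $\dim R\ge2$. Here $\mathbb P(R)$ maps finitely to $S$, so $\dim R=2$.

Let $\xi_1,\xi_2$ be a basis of $R$. The quadratic polynomial $\xi_1\cdot T\xi_2-\xi_2\cdot T\xi_1$ on $V$ is nonzero. Otherwise $\xi_1$ would divide $T\xi_1$ and be an eigenvector. Choose $z\in V$ where this polynomial does not vanish. Then $\xi\mapsto(\xi(z),(T\xi)(z))$ is injective on $R$.

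Let $Z=z^\perp\subset V^*$. If $\eta+T\xi=0$ with $\eta,\xi\in Z$, then $\xi\in R$ and $\xi(z)=(T\xi)(z)=0$. So $\xi=\eta=0$. Take a basis $v_1,\dots,v_5$ of $Z$ and complete it to a basis of $V^*$. ∎

*Proof of Theorem C.* Let $\Omega_j$ be the standard symplectic form on the $j$-th summand of $(\mathbb C^2)^i$. We define parameter spaces $Y$ as follows.

- For $i=7$, fix $0\neq c\in\{0,1\}^7$ and put $\Omega=\sum c_j\Omega_j$. Let $Y$ consist of the tuples $(v_1,\dots,v_6)$ of pairwise $\Omega$-orthogonal vectors such that the five linear forms $\Omega(v_a,\cdot)$, $a\le5$, are independent.
- For $i=8$, put $\Omega=\sum\Omega_j$ and $\Omega_\lambda=\sum\lambda_j\Omega_j$. Let $Y$ consist of the tuples $(\lambda,v_1,\dots,v_6)$, with $\lambda\in\mathbb C^8$, such that the $v_a$ are pairwise orthogonal for both forms, and the ten linear forms $\Omega(v_a,\cdot)$, $\Omega_\lambda(v_a,\cdot)$, $a\le5$, are independent.

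Choose the $v_a$ one at a time. At each stage, the orthogonality conditions on the next vector are linear of constant rank. So each $Y$ is obtained from an affine space by repeatedly passing to vector bundles and open subsets. Each nonempty $Y$ is therefore irreducible and rational.

A point $y\in Y$ defines a linear map $(\mathbb C^6)^*\to(\mathbb C^2)^i$, sending the standard basis to the $v_a$. Let $\varphi_j:(\mathbb C^2)^*\to\mathbb C^6$ be the transpose of its $j$-th component. Let $\omega_j(y)\in\bigwedge^2\mathbb C^6$ be the wedge product of the two columns of $\varphi_j$. By construction these forms satisfy $i-6$ independent relations.

Let $Y^\circ\subset Y$ be the open set on which:

1. the $\omega_j(y)$ span a space of dimension $6$;
2. this space cuts $G(2,(\mathbb C^6)^*)$ transversally in a surface $S_y$, necessarily a K3 surface;
3. each map $\mathcal O_{S_y}^2\to\mathcal E_y$ induced by $\varphi_j$ vanishes nowhere, where $\mathcal E_y$ is the restricted universal quotient.

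The determinant of the map in condition 3 is $\omega_j(y)|_{S_y}=0$. So this map has constant rank $1$, and its images form a line bundle on the family of the surfaces $S_y$.

By Lemmas 7.1 and 7.2, our marked surface arises from a point of one of these finitely many sets $Y^\circ$. For $i=7$, rescale the unique relation to have coefficients $c_j\in\{0,1\}$. At least six of them are nonzero, so any basis of $V^*$ satisfies the independence condition. For $i=8$, use the basis of Lemma 7.2. In both cases the $j$-th image line bundle is $\mathcal O(E_j)$.

Such a $Y^\circ$ is connected, and intersection numbers and primitivity in $H^2(S_y,\mathbb Z)$ are locally constant. So the Plücker class and the $i$ image line bundles define an $\mathfrak N_i$-polarization on every $S_y$. We obtain a morphism $Y^\circ\to\mathcal F^{\mathfrak N_i}$.

Thus the images of finitely many rational varieties cover a dense subset of the irreducible variety $\mathcal F^{\mathfrak N_i}$. One of them dominates it. ∎
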